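\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}^1}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Uniformly compressing curve-shortening flow]{The uniformly compressing curve-shortening flow far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

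\begin{abstract}
Shi and Vorotnikov proved that their normalized uniformly compressing flow of loops converges to a circle if it starts close to one. We remove the closeness assumption. Every nonconstant Lipschitz loop in $\R^d$ generates a unique generalized solution, which preserves the unit speed constraint and converges to a single steady state from an explicit list. Convex loops, and more generally loops with a convex projection, stay smooth and converge exponentially to a circle. The analogue of Grayson's theorem is false: an embedded plane loop may become singular in finite time, and it may converge to a doubly traversed segment.
\end{abstract}
\maketitle

\section{Introduction}

The curve-shortening flow moves a closed curve with velocity equal to its curvature vector. Under this flow convex plane curves shrink to round points \cite{GH}, and so do all embedded plane curves \cite{Gr}. The closed curves which shrink self-similarly were listed in \cite{AL}. Recently Sun \cite{Su1,Su2} extended the Gage--Hamilton theorem to space curves which have a one-to-one convex projection.

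Shi and Vorotnikov \cite{SV} introduced the uniformly compressing mean curvature flow (UCMCF). For loops in $\R^d$, $d\ge2$, it is the steepest descent of the length $L$ among constant speed parametrizations. If the loop is rescaled to length one and $t=-\ln L$ is used as time, the flow becomes
\begin{equation}\label{eq:flow}
\xi_t=(\sigma\xi_s)_s+\xi,\qquad |\xi_s|=1,\qquad s\in\Sf=\R/\Z,
\end{equation}
where the tension $\sigma$ is found from
\begin{equation}\label{eq:sigma}
\sigma_{ss}=\sigma k^2-1,\qquad k:=|\xi_{ss}|.
\end{equation}
This normalized flow increases the mass $M(\xi)=\frac12\int_0^1|\xi|^2ds$. Its convergence to a circle means that the UCMCF shrinks to a round point. The main difficulty is that the diffusion coefficient $\sigma$ is nonlocal and degenerates when the curvature concentrates.

Global smooth existence and exponential convergence were proved in \cite[Theorems 2 and 3]{SV} for data in a small $H^2$-neighbourhood of a circle. For Lipschitz data, \cite[Theorem 4]{SV} provides generalized solutions with the relaxed constraint $|\xi_s|\le1$. Their uniqueness is conjectured in \cite[Section 3.5]{SV}, and it is left open there whether they satisfy $|\xi_s|=1$. We know of no later work on these questions; related models of falling strings are treated in \cite{SV2,TV}. The relaxed problem turns out to be a vector-valued version of the collapsing sandpile of \cite{EFG}, that is, a rescaled gradient flow of the Lipschitz constant. The general theory of homogeneous gradient flows \cite{BB} gives convergence to steady states along subsequences. Full convergence is known for nonnegative scalar data with Dirichlet conditions \cite{BKB}.

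In this paper we describe the long time behaviour for all data. We prove the uniqueness conjecture (Theorem \ref{thm:unique}) and the preservation of the constraint $|\xi_s|=1$ (Theorem \ref{thm:strong}). The steady states are circles, folded segments and a countable family of rosettes, and every nonzero solution converges to exactly one of them (Theorem \ref{thm:conv}). The limit is a simple circle whenever $M(\xi_0)>1/96$, and this constant is optimal.

It is then natural to ask whether the theorems of Gage--Hamilton and Grayson hold for the UCMCF. The first one does, in every codimension: loops with a convex projection stay smooth and converge exponentially to a simple circle (Theorem \ref{thm:convex}). The second one does not, and both of its conclusions, smoothness and roundness, can fail (Theorem \ref{thm:grayson}).

The proof of Theorem \ref{thm:convex} rests on an entropy built from the areas of inscribed triangles, and on a H\"older estimate for the tangent which needs no uniform lower bound on $\sigma$. The use of Sturm's theorem to preserve convex projections and to bound their speed from below follows \cite{Su1}. The approximation by curves in $\R^{d+2}$ in Theorem \ref{thm:strong} is adapted from \cite{Ha,Su2}.

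As in \cite{SV}, the center of mass is placed at the origin. This loses nothing, since adding $e^tb$, $b\in\R^d$, maps solutions to solutions.

\section{The flow}

\subsection{Generalized solutions and their uniqueness}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Sf)$. Integrals without a domain are taken over $\Sf$. Let $H$ be the subspace of $L^2(\Sf;\R^d)$ of maps with mean zero, and let
\[
\cC:=\{\xi\in H\cap W^{1,\infty}:\ |\xi_s|\le1\},\qquad \tA:=\{\xi\in\cC\cap H^2:\ |\xi_s|=1\}.
\]
The set $\cC$ is convex and compact, and on it $L^2$-convergence is the same as uniform convergence. By Wirtinger's inequality $M\le\frac1{8\pi^2}$ on $\cC$. Equality holds exactly for the \emph{simple circles}, that is, the round circles of length one traversed once.

\begin{defi}[\cite{SV}]\label{defi:gen}
A \emph{generalized solution} with datum $\xi_0\in\cC$ is a pair $(\xi,\sigma)$ such that $\xi\in L^\infty_{loc}([0,\infty);W^{1,\infty})$, $\xi_t\in L^2_{loc}([0,\infty);L^2)$, $\sigma$ and $\sigma\xi_s$ belong to $L^2_{loc}([0,\infty);H^1)$, $\xi(0)=\xi_0$, and almost everywhere
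\[
\xi_t=(\sigma\xi_s)_s+\xi,\qquad \sigma(|\xi_s|^2-1)=0,\qquad |\xi_s|\le1,\qquad \|\xi_t\|^2\le\langle\xi,\xi_t\rangle .
\]
\end{defi}

No sign is imposed on $\sigma$. We call $\kappa\in H^1(\Sf;\R^d)$ a \emph{stress} for $\xi\in\cC$ if $\kappa\cdot\xi_s=|\kappa|$ a.e. Equivalently, $\kappa=\sigma\xi_s$ with $\sigma=|\kappa|$. If $\kappa$ and $\hat\kappa$ are stresses for $\xi$ and $\hat\xi$, then
\begin{equation}\label{eq:mono}
(\kappa-\hat\kappa)\cdot(\xi_s-\hat\xi_s)=(\sigma+\hat\sigma)(1-\xi_s\cdot\hat\xi_s)\ge\tfrac12(\sigma+\hat\sigma)|\xi_s-\hat\xi_s|^2 .
\end{equation}
Let $\cN(\xi):=\{g\in H:\langle g,\zeta-\xi\rangle\le0\text{ for all }\zeta\in\cC\}$ be the normal cone of $\cC$ at $\xi$.

\begin{lem}\label{lem:stress}
Let $\xi\in\cC$.
\begin{itemize}
\item[(i)] $\cN(\xi)=\{-\kappa_s:\kappa\text{ is a stress for }\xi\}$.
\item[(ii)] A stress for $\xi$ is determined by its derivative.
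\item[(iii)] If $\xi^n\to\xi$ in $\cC$, $\kappa^n$ is a stress for $\xi^n$, and $\kappa^n_s$ converges in $L^2$, then $\kappa^n$ converges in $H^1$ to a stress for $\xi$.
\end{itemize}
\end{lem}

\begin{proof}
1. Write $g\in H$ as $g=-\kappa_s$. By the Hahn--Banach theorem,
\[
\sup_{\zeta\in\cC}\langle g,\zeta\rangle=\sup_{\zeta\in\cC}\int\kappa\cdot\zeta_s=\min_{b\in\R^d}\int|\kappa+b| .
\]
So $g\in\cN(\xi)$ if and only if $\int(\kappa+b)\cdot\xi_s=\int|\kappa+b|$ for some $b$, which says that $\kappa+b$ is a stress.

2. Suppose that two stresses differ by a constant $b=(\sigma-\hat\sigma)\xi_s\ne0$. The continuous function $\sigma-\hat\sigma$ has no zeros, so $b\cdot\xi_s$ has a strict sign. This contradicts $\int\xi_s=0$.

3. The numbers $\int|\kappa^n|=-\langle\kappa^n_s,\xi^n\rangle$ are bounded, so $(\kappa^n)$ is precompact in $H^1$. Every limit point satisfies $\int|\kappa|=\int\kappa\cdot\xi_s$ and is therefore a stress. It is unique by (ii).
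\end{proof}

\begin{thm}\label{thm:unique}
Every $\xi_0\in\cC$ is the datum of exactly one generalized solution $(\xi,\sigma)$. One has $\sigma\ge0$, and any two solutions satisfy
\begin{equation}\label{eq:contr}
\|\xi(t)-\hat\xi(t)\|\le e^t\|\xi_0-\hat\xi_0\|.
\end{equation}
\end{thm}

\begin{proof}
1. Let $(\xi,\sigma)$ be a generalized solution and $\kappa:=\sigma\xi_s$. Integrating the equation in $s$ shows that $\xi(t)\in\cC$ for all $t$. For almost every $t$, the curve $\xi$ is differentiable at $t$ in $L^2$, the equations hold, and $\sigma,\kappa\in H^1$ with $|\kappa|=|\sigma|$. Fix such a $t$. The function $w:=\kappa\mathbf 1_{\{\sigma<0\}}$ lies in $H^1$, and $w_s=\kappa_s\mathbf 1_{\{\sigma<0\}}$. For every $\tau$,
\[
\langle w_s,\xi(\tau)\rangle=-\int w\cdot\xi_s(\tau)\le\int|w|,
\]
with equality at $\tau=t$. Differentiating at this maximum we get
\[
0=\langle w_s,\kappa_s+\xi\rangle=\|w_s\|^2+\int|w|.
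\]
Hence $\sigma\ge0$, so $\kappa$ is a stress and
\begin{equation}\label{eq:incl}
\xi_t\in\xi-\cN(\xi).
\end{equation}
By \eqref{eq:mono} and Gronwall's lemma, solutions of \eqref{eq:incl} satisfy \eqref{eq:contr}. Thus $\xi$ is unique, and so is $\sigma$ by Lemma \ref{lem:stress}(ii).

2. Existence is proved in \cite{SV}, but we need some more information. The operator $\cN$ is maximal monotone with domain $\cC$. By \cite[Theorem 3.17]{Br}, \eqref{eq:incl} has a locally Lipschitz solution $\xi:[0,\infty)\to H$ with $\xi(0)=\xi_0$. Moreover, its right derivative $f(t)$ exists for every $t\ge0$ and is the element of least norm in $\xi(t)-\cN(\xi(t))$. Lemma \ref{lem:stress} defines a stress $\kappa(t)$ by $f=\xi+\kappa_s$. We put $\sigma:=|\kappa|$.

Applying \eqref{eq:contr} to time shifts gives
\begin{equation}\label{eq:f}
\|f(t)\|\le e^{t-t'}\|f(t')\|,\qquad t\ge t'.
\end{equation}
As $t\downarrow t'$, the weak limit points of $f(t)$ lie in $\xi(t')-\cN(\xi(t'))$. By \eqref{eq:f} and minimality, $f(t)\to f(t')$ strongly. So $\kappa$ is right-continuous in $H^1$, by Lemma \ref{lem:stress}(iii). Since $\xi-f$ is the projection of $\xi$ onto a cone, $\langle\xi-f,f\rangle=0$. Consequently
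\begin{equation}\label{eq:energy}
\frac{d^+}{dt}M(\xi)=\|f\|^2,\qquad \int\sigma=\|\kappa_s\|^2=2M(\xi)-\|f\|^2,\qquad \sigma\le\int\sigma+\|\kappa_s\|\le1 .
\end{equation}
In particular $(\xi,\sigma)$ is a generalized solution.
\end{proof}

From now on $f,\kappa,\sigma$ are defined for every $t$ as in this proof, and $T:=\xi_s$.

\subsection{Regular solutions}

We next relate smoothness to the positivity of the tension. The lower bound in the first lemma is due to Preston \cite{Pr}.

\begin{lem}\label{lem:tension}
One has $\min\sigma(t,\cdot)>0$ if and only if $\xi(t)\in\tA$. In this case \eqref{eq:sigma} holds, and
\[
\int\sigma k^2=1,\qquad|\sigma_s|\le1,\qquad \sigma\ge\rho^{-1}e^{-\rho/2},\quad\text{where }\rho:=\int k^2 .
\]
\end{lem}

\begin{proof}
If $\sigma>0$, then $T=\kappa/|\kappa|\in H^1$. Conversely, let $\xi(t)\in\tA$ and let $\varsigma$ be the periodic solution of \eqref{eq:sigma}. It is positive by the maximum principle. For $\psi\in H^1$,
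\[
\langle\xi+(\varsigma T)_s,(\psi T)_s\rangle=\int(-\psi+\varsigma_s\psi_s+\varsigma\psi k^2)=0 .
\]
So $\xi+(\varsigma T)_s$ is orthogonal to $\cN(\xi)$, and is therefore the least element of $\xi-\cN(\xi)$. Hence $\sigma=\varsigma$. Integration of \eqref{eq:sigma} gives the first two relations. Finally, $(\ln\sigma)_{ss}\le k^2$ implies $|(\ln\sigma)_s|\le\rho$, while $\max\sigma\ge1/\rho$.
\end{proof}

\begin{lem}\label{lem:smooth}
If $\sigma\ge c>0$ for $t_1<t<t_2\le\infty$, then $\xi$ and $\sigma$ are smooth there. For $t_1+\delta<t<t_2$, each of their derivatives is bounded in terms of $c$, $\delta$ and $d$.
\end{lem}

\begin{proof}
The function $\xi_t-\sigma\xi_{ss}=\sigma_sT+\xi$ is bounded, and $\sigma$ is measurable in $t$ and Lipschitz in $s$. The interior $W^{1,2}_p$ regularity theory for such coefficients \cite{Kr} gives local bounds for $k$ in $L^p$, for all $p<\infty$. The same theory now applies to
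\begin{equation}\label{eq:T}
T_t=(\sigma T)_{ss}+T=\sigma T_{ss}+2\sigma_sT_s+\sigma k^2T
\end{equation}
and shows that $T_s$ is H\"older continuous in $(t,s)$. By \eqref{eq:sigma}, so are $\sigma$, $\sigma_s$ and $\sigma_{ss}$. One continues by applying Schauder estimates to \eqref{eq:T} and \eqref{eq:sigma} in turn.
\end{proof}

For $\xi_0\in\tA$ we define the \emph{first singular time}
\[
t_*:=\sup\Big\{t\ge0:\ \inf_{[0,t]\times\Sf}\sigma>0\Big\}.
\]
It is positive because $\kappa$ is right-continuous. The solution is smooth on $(0,t_*)$. On $[0,t_*)$ it is locally bounded in $H^2$, hence continuous in $C^1$.

\begin{prop}\label{prop:cont}
If $t_*<\infty$, then the family $\{T(t,\cdot):t<t_*\}$ is not equicontinuous. In particular $\int k^2$ is unbounded as $t\uparrow t_*$.
\end{prop}

\begin{proof}
Put $X:=\int\sigma k^4$, $Y:=\int\sigma|T_{ss}|^2$ and $Z:=\int\sigma_s^4\sigma^{-3}$. From \eqref{eq:T}, \eqref{eq:sigma} and $T\cdot T_{ss}=-k^2$ we obtain
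\begin{equation}\label{eq:k2}
\frac12\frac d{dt}\int k^2=-Y+2X-\int k^2 .
\end{equation}
Integrating $(\sigma_s^3\sigma^{-2})_s$ gives $2Z=3\int\sigma_s^2\sigma_{ss}\sigma^{-2}\le3\sqrt{ZX}$. Thus $Z\le\frac94X$, and $\int|\sigma_s|k^3\le Z^{1/4}X^{3/4}\le2X$.

Suppose that the family is equicontinuous. Mollifying in $s$ at a fixed scale, we get $\tilde T$ with $|T-\tilde T|\le\frac1{10}$ and $|\tilde T_s|\le C_0$ for all $t<t_*$. Since $\int\sigma k^3\le\sqrt X$,
\[
X=\int\sigma k^2T_s\cdot\tilde T_s-\int(\sigma k^2T_s)_s\cdot(T-\tilde T)\le C_0\sqrt X+\tfrac1{10}\big(2X+3\sqrt{XY}\big).
\]
Hence $2X\le7C_0^2+Y$, and $\int k^2$ is bounded on $[0,t_*)$ by \eqref{eq:k2}. Then $\xi(t_*)\in\tA$, and Lemma \ref{lem:tension} bounds $\sigma$ from below on $[0,t_*]$. By right-continuity a positive lower bound persists beyond $t_*$, a contradiction.
\end{proof}

\section{Long time behaviour}

\subsection{Stationary solutions}

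A \emph{steady state} is a loop $\xi\in\cC\setminus\{0\}$ with $\xi\in\cN(\xi)$. Together with its stress, it is a $1$-periodic solution of
\begin{equation}\label{eq:ode}
\kappa_s=-\xi,\qquad \kappa\cdot\xi_s=|\kappa|,\qquad|\xi_s|\le1 .
\end{equation}
Consider any nonzero solution of \eqref{eq:ode} on $\R$. Since $|\kappa|_s=\xi_s\cdot\kappa_s$ a.e., the energy $E:=\frac12|\xi|^2+|\kappa|$ is a positive constant. So the zeros of $\kappa$ are simple, and $\kappa_{ss}=-\kappa/|\kappa|$. This is the motion of a particle in a central force of constant size. The bivector $\kappa\wedge\xi$ is constant, and we denote its norm by $\Lambda$. The motion takes place in a plane if $\Lambda>0$, and on a line through the origin if $\Lambda=0$. In both cases the initial values determine a unique global solution. Where $r:=|\kappa|$ is positive,
\begin{equation}\label{eq:radial}
r^2r_s^2=2r^2(E-r)-\Lambda^2,\qquad r_{ss}=\Lambda^2r^{-3}-1 .
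\end{equation}
The scale-invariant parameter $\ell:=\Lambda E^{-3/2}$ ranges over $[0,\ell_*]$, where $\ell_*^2=8/27$. The value $\ell_*$ corresponds to circular orbits. For $\ell<\ell_*$, consecutive apocenters (maxima of $r$) are separated by a parameter length $\sqrt E\,P(\ell)$ and by a polar angle $\Theta(\ell)$. In particular $P(0)=2\sqrt2$ and $\Theta(0)=\pi$.

The monotonicity of $\Theta$ is known \cite{Ca,Ro}. We include a proof because we need a lower bound for $\Theta'$ down to $\ell=0$.

\begin{lem}\label{lem:angle}
The functions $P$ and $\Theta$ are continuous on $[0,\ell_*)$, and $\Theta(\ell)\to2\pi/\sqrt3$ as $\ell\to\ell_*$. On $(0,\ell_*)$ one has $P'=\frac32\ell\,\Theta'$ and $\Theta'\ge\sqrt2\pi/12$.
\end{lem}

\begin{proof}
Let $r_-<r_+$ be the positive roots of the cubic in \eqref{eq:radial}. The action
\[
A:=2\int_{r_-}^{r_+}\sqrt{2(E-r)-\Lambda^2r^{-2}}\,dr=E^{3/2}a(\ell)
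\]
satisfies $\p_EA=\sqrt EP$ and $\p_\Lambda A=-\Theta$. So $\Theta=-a'$ and $P=\frac32(a-\ell a')$, which gives $P'=\frac32\ell\,\Theta'$.

Take $E=1$ and $x:=1-\ell^2/\ell_*^2$. In $P=2\int_{r_-}^{r_+} r\,(2r^2(1-r)-\ell^2)^{-1/2}dr$ we substitute
\[
r=\tfrac13+\tfrac23\cos\big(\tfrac\pi3+\tfrac{2\psi}3\big),\qquad|\psi|\le\tfrac\pi2 .
\]
Then $2r^2(1-r)-\ell^2=\frac8{27}(x-\sin^2\psi)$, and the even part of $-r\,dr/d\psi$ is $\frac{4\sqrt3}{27}\cos\psi\cos\frac\psi3$. Therefore
\[
P=\frac{2\sqrt2}3\int_{-\pi/2}^{\pi/2}\cos\frac\psi3\,d\vartheta,\qquad\text{where }\sin\psi=\sqrt x\sin\vartheta .
\]
This tends to $2\sqrt2$ as $x\to1$. Moreover,
\[
-\p_x\cos\frac\psi3=\frac{\sin(\psi/3)\sin\psi}{6x\cos\psi}\ge\frac{\sin^2\vartheta}{18},
\]
so $\Theta'=-\frac92\p_xP\ge\sqrt2\pi/12$.

Finally, $\Theta=2\int_{r_-}^{r_+}\ell r^{-1}(2r^2(1-r)-\ell^2)^{-1/2}dr$. As $\ell\to0$ we have $r_-\sim\ell/\sqrt2$, and the substitution $r=r_-u$ gives $\Theta\to2\int_1^\infty u^{-1}(u^2-1)^{-1/2}du=\pi$. On a circular orbit the angular frequency is $r^{-1/2}$ and small radial oscillations have frequency $(3/r)^{1/2}$. This gives the limit at $\ell_*$.
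\end{proof}

\begin{prop}\label{prop:stat}
Up to orthogonal maps of $\R^d$ and shifts of $s$, the steady states are the following, where $m=1,2,\dots$
\begin{itemize}
\item[(i)] The $m$-covered circle, with $M=1/(8\pi^2m^2)$.
\item[(ii)] The folded segment $\xi(s)=\big(\dist(s,\frac1m\Z)-\frac1{4m}\big)e_1$, with $M=1/(96m^2)$.
\item[(iii)] For each reduced fraction $p/q\in(1/2,1/\sqrt3)$, one $m$-covered smooth plane rosette of turning number $mp$, with $M\le1/(24m^2q^2)$.
\end{itemize}
The tension is positive in cases (i) and (iii). In case (ii) it is comparable to the distance to the $2m$ folds.
\end{prop}

\begin{proof}
Circular orbits give (i). Any other orbit is $1$-periodic if and only if
\begin{equation}\label{eq:closing}
n\sqrt E\,P(\ell)=1,\qquad n\,\Theta(\ell)\in2\pi\Z
\end{equation}
for some integer $n\ge1$. Then $\Theta(\ell)=2\pi p/q$ and $n=mq$. By Lemma \ref{lem:angle}, exactly the fractions in $[1/2,1/\sqrt3)$ occur, each for one value of $\ell$. The fraction $1/2$ gives $\ell=0$ and (ii). A steady state has $\int|\kappa|=\|\xi\|^2$, so $M=E/3=1/(3n^2P^2)$. It remains to recall that $P\ge2\sqrt2$ and $\xi_s=\kappa/|\kappa|$.
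\end{proof}

We call the folded segment with $m=1$ the \emph{doubled segment}. By a \emph{family} we mean the set of all orthogonal images and shifts of one steady state. Only finitely many families have mass above a given positive number. Since $q\ge7$ in (iii), the three largest masses are
\begin{equation}\label{eq:levels}
\frac1{8\pi^2}\ \text{(simple circle)},\qquad\frac1{96}\ \text{(doubled segment)},\qquad\frac1{32\pi^2}\ \text{(double circle)} .
\end{equation}

\subsection{Convergence for arbitrary initial data}

\begin{thm}\label{thm:conv}
For every $\xi_0\in\cC\setminus\{0\}$ there is a steady state $\xi^\infty$ such that $\xi(t)\to\xi^\infty$ in $H^1$ as $t\to\infty$. If $\xi^\infty$ is not a folded segment, then $\xi$ is smooth for large $t$ and converges exponentially in every $C^j$. If $\xi^\infty$ is a folded segment, then $\|\xi(t)-\xi^\infty\|_{H^1}=O(t^{-j})$ for every $j$.
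\end{thm}

The proof follows the scheme of \L ojasiewicz. The usual analytic framework is not available at the folded segments, so we derive the gradient inequality from \eqref{eq:ode}. We regard a family $\cO$ as a compact set of pairs $(\xi,\kappa)$ and measure distances in the uniform norm.

\begin{lem}\label{lem:error}
Let $\cO$ be a family. Let $\gamma\in(0,1)$ be arbitrary if $\cO$ consists of folded segments, and let $\gamma=1$ otherwise. There are $\epsilon_0,C>0$ with the following property. If $\kappa$ is a stress for $\xi\in\cC$, $z:=(\xi,\kappa)$, $f:=\xi+\kappa_s$, and $\dist(z,\cO)+\|f\|\le\epsilon_0$, then $\dist(z,\cO)\le C\|f\|^\gamma$.
\end{lem}

\begin{proof}
1. Let $\bar z=(\bar\xi,\bar\kappa)$ be a solution of \eqref{eq:ode} on $\R$ whose $E$ and $\Lambda$ are close to those of $\cO$. We claim that for $0<\delta\le\frac12$ and any $s_0$,
\begin{equation}\label{eq:stab}
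|z(s_0)-\bar z(s_0)|+\|f\|\le\delta\quad\Longrightarrow\quad|z-\bar z|\le C\delta^\gamma\ \text{ on }J:=[s_0,s_0+2].
\end{equation}
Put $a:=|\kappa-\bar\kappa|+\delta$ and $g:=2/\max(\delta,|\bar\kappa|)$. Almost everywhere, including on the set where $\kappa=0$,
\[
|\xi_s-\bar\xi_s|\le2\min\big(1,|\kappa-\bar\kappa|/|\bar\kappa|\big)\le ga .
\]
If $\gamma=1$, then $|\bar\kappa|\ge c$ and $\int_Jg\le C$. In the folded case, $(|\bar\kappa|^2)_{ss}=4E-6|\bar\kappa|\ge E$ where $|\bar\kappa|\le E/2$, and $J$ meets a bounded number of radial periods. So $|\{s\in J:|\bar\kappa|<u\}|\le Cu$ for all $u>0$, and $\int_Jg\le C|\ln\delta|$. Let $\lambda:=(1+\int_Jg)^{1/2}$. The function $y:=a+|\xi-\bar\xi|/\lambda$ satisfies $y_s\le|f|+(\lambda+g/\lambda)y$. Gronwall's lemma gives $|z-\bar z|\le C\lambda e^{3\lambda}\delta$, and \eqref{eq:stab} follows.

Now let $\bar z$ be the solution with $\bar z(0)=z(0)$, and $r:=|\bar\kappa|$. Since $z$ is periodic, \eqref{eq:stab} yields
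\begin{equation}\label{eq:almost}
|z(s)-\bar z(s)|+|\bar z(s+1)-\bar z(s)|\le\delta:=C\|f\|^\gamma,\qquad s\in[0,1].
\end{equation}
We will find $z^*\in\cO$ and $s_0\in[0,1]$ with $|\bar z(s_0)-z^*(s_0)|\le C\delta$. Then \eqref{eq:stab}, applied to $z^*$, gives $|z-z^*|\le C\|f\|^{\gamma^2}$. This suffices, since either $\gamma=1$ or $\gamma<1$ is arbitrary.

2. Suppose that $\cO$ does not consist of circles, and let $E_0,\ell_0,n$ be its parameters in \eqref{eq:closing}. The parameters $E,\ell$ of $\bar z$ are close to $E_0,\ell_0$. Since $n\ge2$, there is an apocenter $s_0\in[0,1]$ of $\bar z$. The point $s_1:=s_0+n\sqrt EP(\ell)$ is another apocenter, and it is close to $s_0+1$. Near the apocenters $r\ge c$, $r_{ss}\le-c$ and $r_s=-\bar\kappa\cdot\bar\xi/r$. So by \eqref{eq:almost},
\[
c\,|s_1-s_0-1|\le|r_s(s_0+1)|=|r_s(s_0+1)-r_s(s_0)|\le C\delta .
\]
It follows that $|\bar\kappa(s_1)-\bar\kappa(s_0)|\le C\delta$. These two vectors form the small angle $n|\Theta(\ell)-\Theta(\ell_0)|$, which is therefore at most $C\delta$. Lemma \ref{lem:angle} gives $|\ell-\ell_0|+|P(\ell)-P(\ell_0)|\le C\delta$, and the bound on $s_1-s_0-1$ then gives $|E-E_0|\le C\delta$.

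We have $\bar z(s_0)=(\Lambda r_+^{-1}\nu_2,\,r_+\nu_1)$ for some orthonormal vectors $\nu_1,\nu_2$. The simple root $r_+$ depends smoothly on $(E,\Lambda)$. Replacing $(E,\Lambda)$ by the values for $\cO$, we obtain $z^*(s_0)$.

3. Suppose that $\cO$ consists of $m$-covered circles. The second equation in \eqref{eq:radial} has the equilibrium $r_c=\Lambda^{2/3}$. The frequency of its linearization is close to $2\pi\sqrt3\,m\notin2\pi\Z$. Hence the time-one map in the $(r,r_s)$-plane, minus the identity, has a Lipschitz inverse near $(r_c,0)$, uniformly in $\Lambda$. By \eqref{eq:almost}, $|r-r_c|+|r_s|\le C\delta$ at $s=0$, and thus on $[0,1]$. The angle swept by $\bar\kappa$ on $[0,1]$ is $\int_0^1\Lambda r^{-2}=r_c^{-1/2}+O(\delta)$. By \eqref{eq:almost} it is also $2\pi m+O(\delta)$. So $r(0)$, $r_s(0)$ and $\Lambda$ are within $C\delta$ of their values on $\cO$. This provides $z^*$, with $s_0=0$.
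\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
1. By \eqref{eq:energy}, $M(\xi(t))$ increases to some $M_\infty>0$. Put $D(t):=M_\infty-M(\xi(t))$. By \eqref{eq:f},
\begin{equation}\label{eq:fD}
\|f(t)\|^2\le e^2\int_{t-1}^t\|f\|^2d\tau\le e^2D(t-1)\to0 .
\end{equation}
By Lemma \ref{lem:stress}(iii), every limit point of $\xi(t)$ is a steady state of mass $M_\infty$. The set of limit points is connected, and there are only finitely many families of this mass. So it lies in one family $\cO$. Using Lemma \ref{lem:stress}(iii) again, $\dist((\xi(t),\kappa(t)),\cO)\to0$.

2. For large $t$, Lemma \ref{lem:error} provides a steady state $\xi^*$ of mass $M_\infty$ with $\|\xi^*-\xi\|\le C\|f\|^\gamma$. Since $\xi-f\in\cN(\xi)$,
\[
D=\langle\xi,\xi^*-\xi\rangle+\tfrac12\|\xi^*-\xi\|^2\le\langle f,\xi^*-\xi\rangle+\tfrac12\|\xi^*-\xi\|^2\le C\|f\|^{2\gamma}.
\]
Thus $D'\le-cD^{1/\gamma}$. If $\gamma=1$, then $D$ decays exponentially. Otherwise $D=O(t^{-\gamma/(1-\gamma)})$ for every $\gamma<1$. By \eqref{eq:fD}, $\|f\|$ decays exponentially, respectively faster than any power. So $\xi(t)$ converges in $L^2$ to a steady state $\xi^\infty$, at the same kind of rate.

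3. If $\xi^\infty$ is not folded, its tension $\sigma^\infty$ is positive, so $\sigma\ge c$ for large $t$. Lemma \ref{lem:smooth} and interpolation give exponential convergence in every $C^j$. If $\xi^\infty$ is folded, we integrate \eqref{eq:mono}:
\[
\frac12\int\sigma^\infty|\xi_s-\xi^\infty_s|^2\le\|\xi-\xi^\infty\|^2-\langle f,\xi-\xi^\infty\rangle=:\beta(t).
\]
Treating the $\sqrt\beta$-neighbourhood of the folds separately, we get $\|\xi_s-\xi_s^\infty\|^2\le C\sqrt\beta$.
\end{proof}

\begin{cor}\label{cor:mass}
If $\xi_0\in\cC$, $M(\xi_0)\ge1/96$, and $\xi_0$ is not a doubled segment, then $\xi(t)$ converges exponentially to a simple circle. The constant $1/96$ cannot be lowered.
\end{cor}

\begin{proof}
If $M_\infty=1/96$, then $M$ is constant, so $\xi_0$ is steady and is a doubled segment. Otherwise $M_\infty>1/96$ and \eqref{eq:levels} applies. For the last claim, let $\xi^*$ be a doubled segment and $0<\lambda<1$. The solution with datum $\lambda\xi^*$ is $\min(1,\lambda e^t)\,\xi^*$.
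\end{proof}

\section{Convex and embedded loops}

\subsection{Global regularity for loops with a convex projection}

We say that $\xi$ has a \emph{convex projection} if, for some linear map $\Pi:\R^d\to\R^2$, the loop $\Pi\xi$ is a one-to-one parametrization of the boundary of a convex domain. Every convex plane loop has this property. Strict convexity is not required.

\begin{thm}\label{thm:convex}
If $\xi_0\in\tA$ has a convex projection, then $t_*=\infty$. The solution is smooth for all $t>0$ and converges exponentially to a simple circle in every $C^j$.
\end{thm}

The proof takes three lemmas, in which $\xi_0$ and $\Pi$ are as above. We use Sturm's theorem in the following form \cite{Ma,An}. Let $w$ be continuous on $[t_0,t_1]\times\Sf$, with $w(t_0)\not\equiv0$. Suppose that for $t>t_0$ it solves $w_t=aw_{ss}+bw_s+cw$, where the coefficients are smooth, $a>0$ and $c$ is bounded. Then the number of sign changes of $w(t)$ is nonincreasing on $[t_0,t_1]$. For $t>t_0$ the number of zeros is finite and nonincreasing, and it drops across every time at which there is a multiple zero.

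By an \emph{oval} we mean a smooth, regular, simple closed plane curve with nowhere vanishing curvature.

\begin{lem}\label{lem:oval}
For each $t_1\in(0,t_*)$ there is $c_1>0$ such that $\Pi'\xi(t)$ is an oval whenever $t_1\le t<t_*$ and $|\Pi'-\Pi|\le c_1$. Moreover $|\Pi T|\ge c_1$ for these $t$.
\end{lem}

\begin{proof}
For $a\in\R^2\setminus\{0\}$ let $u:=e^{-t}a\cdot\Pi\xi$. It solves $u_t=(\sigma u_s)_s$, and so does $u-c$ for every constant $c$. Each $u-c$ changes sign at most twice at $t=0$, hence at all later times. So $u(t)$ is monotone on two complementary arcs, and $w:=u_s$ changes sign at most twice.

The function $w$ solves $w_t=(\sigma w)_{ss}$, is nontrivial, and has mean zero. Outside a discrete set of times its zeros are simple, so there are exactly two. The number of zeros therefore never drops, and $w(t)$ has exactly two zeros, both simple, for every $t\in(0,t_*)$. Since $a$ is arbitrary, $\Pi T\wedge\Pi T_s\ne0$ and the direction of $\Pi T$ turns exactly once. Thus $\Pi\xi(t)$ is an oval.

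Ovals form a $C^2$-open set, so $\Pi'\xi(t_1)$ is an oval if $|\Pi'-\Pi|\le c_1$ and $c_1$ is small. The same argument propagates this to later times. If $|\Pi T|\le c_1$ at some point $(t,s)$, take $\Pi':=\Pi-\Pi T(t,s)\otimes T(t,s)$. Then $\Pi'\xi(t)$ has zero speed at $s$, a contradiction.
\end{proof}

We fix $t_1$, put $v:=\Pi\xi$, and assume without loss of generality that $v$ is positively oriented. The next proof applies the logarithmic test function of Nash and Moser to a determinant of Karlin--McGregor type \cite{KM}.

\begin{lem}\label{lem:entropy}
If $t_*<\infty$, the area enclosed by $v(t)$ is bounded away from zero on $[t_1,t_*)$. If $t_*=\infty$, then $M(\xi(t))\to1/(8\pi^2)$.
\end{lem}

\begin{proof}
Let $\Omega\subset(\Sf)^3$ be the open set of triples of distinct points in positive cyclic order. Consider
\[
W(t,s_1,s_2,s_3):=\det\big(1,\ v_1(t,s_i),\ v_2(t,s_i)\big)_{i=1,2,3}.
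\]
This is twice the area of an inscribed triangle. So $W$ is positive on $\Omega$ and at most twice the enclosed area. In particular it is bounded. Since $v_t=(\sigma v_s)_s+v$, multilinearity gives
\[
W_t=\sum_i\p_i\big(\sigma(t,s_i)\p_iW\big)+2W .
\]
Hence, for $\phi\in C_c^\infty(\Omega)$ with $\int_\Omega\phi^2=1$,
\begin{equation}\label{eq:entropy}
\frac d{dt}\int_\Omega\phi^2\ln W=2+\sum_i\int_\Omega\sigma(t,s_i)\Big(|\phi\,\p_i\ln W-\p_i\phi|^2-|\p_i\phi|^2\Big).
\end{equation}

Let $\phi_0:=\det(1,\sqrt2\cos2\pi s_i,\sqrt2\sin2\pi s_i)_{i=1,2,3}$. The three functions in this determinant are orthonormal. Expanding along the $i$-th row, we find that on $(\Sf)^3$ the integral of $\phi_0^2$ is $6$ and the integral of $\sigma(t,s_i)|\p_i\phi_0|^2$ is $16\pi^2\int\sigma$. By symmetry under transpositions,
\[
\sum_i\int_\Omega\sigma(t,s_i)|\p_i\phi_0|^2=8\pi^2\Big(\int\sigma\Big)\int_\Omega\phi_0^2 .
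\]
As $\phi_0$ vanishes on $\p\Omega$, it lies in $H^1_0(\Omega)$. Given $\epsilon>0$, choose $\phi$ sufficiently close to $\phi_0/\|\phi_0\|_{L^2(\Omega)}$ in $H^1$. By \eqref{eq:energy}, $\sigma\le1$ and $\int\sigma\le2M$. So \eqref{eq:entropy} gives
\[
\frac d{dt}\int_\Omega\phi^2\ln W\ge2-16\pi^2M(\xi(t))-\epsilon\ge-\epsilon,\qquad t_1\le t<t_* .
\]
The first claim follows. If $t_*=\infty$, the boundedness of $W$ forces $2-16\pi^2M_\infty\le\epsilon$ for every $\epsilon>0$.
\end{proof}

It remains to exclude the formation of corners. The idea is to measure time by the accumulated tension, and to run a hole-filling argument on the resulting time intervals.

\begin{lem}\label{lem:holder}
If $t_*<\infty$, then the functions $T(t,\cdot)$, $t<t_*$, are uniformly H\"older continuous.
\end{lem}

\begin{proof}
By compactness it suffices to work near a point $(t_*,s_0)$. The constants $c,C$ may depend on the solution and on $s_0$, but not on the parameters $t,x_0,R$ introduced in step 2.

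1. We first write the curve as a graph. Recall that $v$ is continuous up to $t_*$. By Lemma \ref{lem:entropy}, for $t$ near $t_*$ the ovals $v(t)$ enclose a fixed disc, with center $z$ and radius $\varrho$. Thus $(v-z)\wedge v_s\ge\varrho|v_s|$. Near $(t_*,s_0)$ it follows from Lemma \ref{lem:oval} that $(v(t_*,s_0)-z)\wedge v_s\ge\varrho c_1/2$. So there is a unit vector $\nu$ in the row space of $\Pi$ with $T\cdot\nu\ge c$ there. Complete $\nu$ to a basis $(\nu,g_0)$ of this row space. By Lemma \ref{lem:oval}, $(\xi\cdot\nu,\xi\cdot g)$ is an oval for all $g\in\R^d$ near $g_0$ and all $t\in[t_1,t_*)$. Fix such a $g$ and put
\[
x:=e^{-t}\xi\cdot\nu,\qquad y:=e^{-t}\xi\cdot g,\qquad h:=x_s\in[c,1].
\]
We use $(t,x)$ as coordinates on $[t_2,t_*)\times I$. Here $I$ is an open interval around $x(t_*,s_0)$ and $t_*-t_2\le1$ is small. Both $x$ and $y$ solve $u_t=(\sigma u_s)_s$ in the old coordinates. In the new ones this gives $s_t=-(\sigma h)_x$ and $y_t=\sigma h^2y_{xx}$. Since $y_{xx}$ has a fixed sign, we obtain
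\begin{equation}\label{eq:graph}
(1/h)_t=-(\sigma h)_{xx},\qquad \mu_t=(\sigma h^2\mu)_{xx},\qquad\text{where }\mu:=|y_{xx}| .
\end{equation}
The slope $y_x=T\cdot g/T\cdot\nu$ is bounded, so $\int_I\mu\,dx\le C$.

2. Fix $t_3\in(t_2,t_*)$ and a smaller interval $I'\Subset I$ around $x(t_*,s_0)$. The tension has a positive lower bound on $[t_2,t_3]$. Hence there is $R_0>0$ with the following property. For $t\in[t_3,t_*)$, $x_0\in I'$ and $0<R\le R_0$, the interval $[x_0-3R,x_0+3R]$ lies in $I$, and there is $t'\in[t_2,t)$ with
\[
\int_{t'}^t(\sigma h)(\tau,x_0)\,d\tau=R^2 .
\]
Fix such $t,x_0,R$, and translate so that $x_0=0$. By \eqref{eq:graph}, the function $B(x):=\int_{t'}^t\sigma h\,d\tau$ satisfies $|B''|\le C$. So $B(3R)+B(-3R)\le CR^2$, and
\begin{equation}\label{eq:Sigma}
\int_{t'}^t\Sigma\,d\tau\le C,\qquad\text{where }\Sigma(\tau):=1+R^{-2}\big(\sigma(\tau,3R)+\sigma(\tau,-3R)\big).
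\end{equation}
By \eqref{eq:sigma}, the nonnegative function $\sigma+\frac12(s-s(\tau,0))^2$ is convex in $s$. It is at most $CR^2\Sigma$ at $x=\pm3R$. As $c\le x_s\le1$, we deduce
\begin{equation}\label{eq:sigmabd}
\sigma\le CR^2\Sigma,\qquad|\sigma_x|\le CR\,\Sigma\qquad\text{for }|x|\le2R .
\end{equation}
Since $\sigma\ge\sigma h$, we can therefore fix $\epsilon\in(0,1)$, independent of $t,x_0,R$, such that
\begin{equation}\label{eq:lower}
\int_{t'}^t\min_{|x|\le\epsilon R}\sigma\,d\tau\ge R^2-C\epsilon R^2\ge\tfrac12R^2 .
\end{equation}

3. Choose $\varphi\in C^2(\R)$ which equals $x^2$ for $|x|\le1$, is positive for $1\le|x|\le\frac32$, and equals $(2-|x|)_+^3$ for $|x|\ge\frac32$. Then $\varphi''\ge2\cdot\mathbf 1_{[-1,1]}-C\varphi$. Choose also a smooth $\chi$ with $\mathbf 1_{[-\epsilon/2,\epsilon/2]}\le\chi\le\mathbf 1_{[-\epsilon,\epsilon]}$. Then $|\chi''|\le C\varphi$. Put
\[
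a(\tau):=\int_I\varphi(x/R)\,\mu\,dx,\qquad b(\tau):=\int_I\chi(x/R)\,\mu\,dx .
\]
By \eqref{eq:graph} and \eqref{eq:sigmabd},
\[
a'\ge-C\Sigma a+cR^{-2}\,b\min_{|x|\le\epsilon R}\sigma,\qquad|b'|\le C\Sigma a .
\]
In view of \eqref{eq:Sigma} and \eqref{eq:lower}, integration of the first inequality gives
\[
\max_{[t',t]}a+\min_{[t',t]}b\le Ca(t).
\]
The second one then yields $b(t)\le C_1a(t)$.

4. Let $Q(r):=\int_{|x|\le r}\mu(t,x)\,dx$. Fix $\delta\in(0,\epsilon/2]$ with $C_1\delta^2\le\frac12$. The last inequality implies
\[
Q(\delta R)\le\tfrac12Q(\delta R)+C\big(Q(2R)-Q(\delta R)\big).
\]
So $Q(\delta R)\le\vartheta Q(2R)$ for all $R\le R_0$, with a fixed $\vartheta<1$. By iteration $Q(r)\le Cr^\alpha$ for some $\alpha>0$, uniformly in $t$ and $x_0$. Thus $T\cdot g/T\cdot\nu$ is uniformly H\"older continuous near $s_0$. Letting $g$ run through a basis of $\R^d$ close to $g_0$, we get the same for $T/(T\cdot\nu)$, and hence for $T$.
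\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Lemma \ref{lem:holder} and Proposition \ref{prop:cont} show that $t_*=\infty$. By Lemma \ref{lem:entropy} the limit in Theorem \ref{thm:conv} has mass $1/(8\pi^2)$, so it is a simple circle.
\end{proof}

\subsection{The strong constraint}

Theorem \ref{thm:convex} provides enough smooth solutions to approximate any solution with a unit speed datum. We use this to show that no length is lost at singularities.

\begin{thm}\label{thm:strong}
If $\xi_0\in\cC$ and $|\p_s\xi_0|=1$ a.e., then for every $t\ge0$ one has $|\xi_s(t,\cdot)|=1$ a.e.
\end{thm}

\begin{proof}
1. Let $\zeta^n$ be the mollification of $(1-\frac1n)\xi_0$ at scale $1/n$. Let $\omega^n:\Sf\to\R^2$ run once around a circle of suitable radius with speed $(1-|\zeta^n_s|^2)^{1/2}>0$, translated to have mean zero. Then $\xi_0^n:=(\zeta^n,\omega^n)$ is a smooth unit speed loop in $\R^{d+2}$ with a convex projection, and $\xi_0^n\to(\xi_0,0)$ in $W^{1,1}$. We identify $\xi$ with the solution $(\xi,0)$ in $\R^{d+2}$. By Theorem \ref{thm:convex} the solutions $(\xi^n,\sigma^n)$ are smooth for $t>0$, with $\sigma^n>0$. By \eqref{eq:contr}, $T^n(t)\to T(t)$ weakly-$*$ in $L^\infty$ for every $t$. Choose $t_n\downarrow0$ so that $T^n(t_n)\to T(0)$ in $L^1$.

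2. Fix $t>0$, a unit vector $\nu\in\R^{d+2}$ and $\epsilon>0$. Take a nonzero trigonometric polynomial $w_0$ with $\|w_0-T(0)\cdot\nu\|_{L^1}<\epsilon$. Let $w^n$ solve the linear problem
\[
w_t=(\sigma^nw)_{ss}+w,\qquad w(t_n)=w_0 .
\]
The function $T^n\cdot\nu$ solves the same equation. By Kato's inequality, $\|w^n(t)-T^n(t)\cdot\nu\|_{L^1}\le e^t\epsilon$ for large $n$. Hence
\[
\int|T^n(t)\cdot\nu|\le\int(T^n(t)\cdot\nu)\sgn w^n(t)+2e^t\epsilon .
\]
By Sturm's theorem the number of sign changes of $w^n(t)$ is bounded independently of $n$. So the functions $\sgn w^n(t)$ are precompact in $L^1$. Passing to the limit along subsequences, and then letting $\epsilon\to0$, we find
\[
\limsup_{n\to\infty}\int|T^n(t)\cdot\nu|\le\int|T(t)\cdot\nu| .
\]
We average over $\nu$, using Fatou's lemma and $|T^n|=1$. This gives $\int|T(t)|\ge1$. Since $|T|\le1$, the theorem follows.
\end{proof}

\subsection{Failure of Grayson's theorem}

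We finish by showing that embeddedness cannot replace convexity in Theorem \ref{thm:convex}. The reason is that the flow is stable in $L^2$, and in this topology embedded loops of one orientation can approximate a circle of the other orientation.

\begin{thm}\label{thm:grayson}
Let $d=2$.
\begin{itemize}
\item[(i)] There is a smooth embedded loop in $\tA$ such that $t_*<\infty$ for this datum and for all $C^1$-close data in $\tA$.
\item[(ii)] There is a smooth embedded loop in $\tA$ whose generalized solution converges to a doubled segment.
\end{itemize}
\end{thm}

\begin{proof}
For $\lambda\in[-1,1]$ consider the ellipses
\[
\zeta^\lambda(s):=\frac1{2\pi}(\cos2\pi s,\ \lambda\sin2\pi s)\in\cC,\qquad M(\zeta^\lambda)=\frac{1+\lambda^2}{16\pi^2}.
\]

1. Let $\delta>0$. We construct smooth, embedded, positively oriented loops $\eta^\lambda\in H$ of constant speed $L_\lambda\ge1$, such that $\|\eta^\lambda-\zeta^\lambda\|<\delta$ and both $\eta^\lambda$ and $L_\lambda$ depend continuously on $\lambda$.

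Let $s_j:=(j-\frac14)/N$ and $(X_j,Y_j):=\zeta^1(s_j)$ for $j=1,\dots,N$. The numbers $X_j$ are distinct. Choose a smooth function $g$ which equals $Y_j$ near each $X_j$. The shears
\[
F_\lambda(X,Y):=\big(X,\ Y+(\lambda-1)g(X)\big)
\]
are orientation preserving diffeomorphisms of $\R^2$. They send $\zeta^1(s_j)$ to $\zeta^\lambda(s_j)$, and they act as translations on small disjoint discs $D_j$ centered at $\zeta^1(s_j)$, of radius at most $1/N$. Inside each $D_j$, replace an arc of the circle $\zeta^1$ by a rapidly oscillating radial graph. We obtain a smooth embedded loop $\Gamma$ which has the same large length $K$ in every $D_j$.

For fixed $N$, the loops $F_\lambda(\Gamma)$ stay in a bounded set, and their length outside the discs $F_\lambda(D_j)$ is bounded independently of $K$ and $\lambda$. Parametrize $F_\lambda(\Gamma)$ with constant speed, starting where it enters $F_\lambda(D_1)$. Outside a set of parameters of measure $O(1/K)$, the point with parameter $s\in(\frac{j-1}N,\frac jN)$ lies in $F_\lambda(D_j)$, hence within $2/N$ of $\zeta^\lambda(s)$. It remains to take $N$ large, then $K$ large, and to subtract the mean.

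2. Let $\xi^\lambda$ be the solution with datum $\eta^\lambda/L_\lambda\in\tA$. For $t\le\ln L_\lambda$, the solution with datum $\zeta^\lambda/L_\lambda$ is $e^t\zeta^\lambda/L_\lambda$, with zero tension. So \eqref{eq:contr} gives
\begin{equation}\label{eq:close}
\|\xi^\lambda(\ln L_\lambda)-\zeta^\lambda\|<\delta .
\end{equation}

3. The positively and the negatively oriented simple circles form two disjoint compact sets $\cO_\pm$. Their union is the set of maximizers of $M$ on the compact set $\cC$. So if $M_0>1/96$ is close enough to $1/(8\pi^2)$, the set $\{M>M_0\}$ splits into disjoint relatively open sets $U_\pm\supset\cO_\pm$. Each of them is forward invariant. By Corollary \ref{cor:mass}, a solution converges to a circle in $\cO_\pm$ if and only if it enters $U_\pm$. By \eqref{eq:contr}, the corresponding sets of data $\mathcal B_\pm$ are open in $\cC$.

Take $\delta$ so small that \eqref{eq:close} implies $\xi^{\pm1}(0)\in\mathcal B_\pm$, and $M(\xi^\lambda(\ln L_\lambda))>1/(32\pi^2)$ for all $\lambda$.

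4. A datum in $\tA$ which is $C^1$-close to $\xi^{-1}(0)$ has turning number $1$ and lies in $\mathcal B_-$. By Theorem \ref{thm:conv}, its solution has turning number $-1$ for large $t$. The turning number is constant on $[0,t_*)$, so $t_*<\infty$. This proves (i).

The sets $\{\lambda:\xi^\lambda(0)\in\mathcal B_\pm\}$ are open, disjoint and nonempty, so some $\lambda\in[-1,1]$ lies in neither. The limit of this $\xi^\lambda$ is not a simple circle and has mass greater than $1/(32\pi^2)$. By \eqref{eq:levels} it is a doubled segment. This proves (ii).
\end{proof}

\begin{rmk}
By Corollary \ref{cor:mass} and \eqref{eq:contr}, the data which converge to a simple circle form an open subset of $\cC$. The proof of Theorem \ref{thm:strong} shows that every unit speed loop in $\R^d$ is a limit of such data in $\R^{d+2}$. We do not know whether they are dense for fixed $d$. We also do not claim that the rate at the folded segments in Theorem \ref{thm:conv} is optimal.
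\end{rmk}

\end{document}
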